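\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[The Neumann--Moser question for polygons]
{The Neumann--Moser question for polygons on cones, the sphere and the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that on a flat cone whose angle is an irrational multiple of $\pi$, the outer billiard about every convex polygon has unbounded orbits. This fails for every other cone angle. We also answer the Neumann--Moser question for almost every convex polygon in nonzero constant curvature. In the hyperbolic plane, unbounded orbits start arbitrarily close to the table. On the sphere, there are orbits accumulating both on the table and on its antipodal copy. Moreover, any given planar polygon becomes unstable in this sense for all but countably many small values of the curvature. The proofs rest on a recurrence theorem for points lying on the singular rays.
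\end{abstract}

\maketitle

\section{Introduction and motivation}
\label{intro}

Let $P$ be a convex polygon in the plane. From a point $z\notin P$, draw the supporting ray that has $P$ on its left. If this ray touches $P$ at a single vertex, then the \emph{outer billiard map} $T$ reflects $z$ in that vertex. The Neumann--Moser question~\cite{Neumann,Moser} asks whether an orbit of $T$ can be unbounded, or can accumulate on $\partial P$.

All orbits are bounded if $P$ is quasi-rational, and in particular if $P$ is regular~\cite{ViSh,Ko,GuSi}. Schwartz proved that irrational kites have unbounded orbits~\cite{Sch1,Sch2}. Among other tables, unbounded orbits were found for the half-disc by Dolgopyat and Fayad~\cite{DF}, and for $C^1$-generic centrally symmetric strictly convex bodies by Sorrentino~\cite{So}. Schwartz's proof exploits the arithmetic of a one-parameter family, and the question for a typical polygon is open. See~\cite{Sch3} for a survey.

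The map $T$ makes sense on other surfaces. In the hyperbolic plane $\Hh^2$, Dogru and Tabachnikov showed that all orbits escape when the polygon is large, and that all orbits are periodic about right-angled regular polygons~\cite{DT}. More tables coming from tilings are treated in~\cite{DFM}. On the sphere $\Ss^2$, the map acts on the annulus between $P$ and $-P$, and is conjugate to the inner billiard in the polar polygon. Its complexity was studied by Gutkin and Tabachnikov~\cite{GuTa}. Flat cones appear when one divides a table by a rotational symmetry, as is done for regular polygons in~\cite{DGG}.

Del Magno, Gaiv\~ao and Gutkin~\cite{DGG} placed the outer billiard in a family of dissipative maps, and asked what happens for almost every value of the parameter (see also~\cite{Ga}). We ask the same about deformations that preserve area, and for which the Neumann--Moser question therefore keeps its meaning. One deformation puts curvature at a single point inside the table, and produces a cone $C_\Theta$ of total angle $\Theta$. The other spreads the curvature uniformly.

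Call a half-orbit \emph{unstable} if it is unbounded or, on the sphere, if it accumulates on both $\partial P$ and $\partial(-P)$. Call an orbit \emph{regular} if it is defined for all positive and negative times. We prove the following results, for any number of sides.
\begin{enumerate}
\item If $\Theta/\pi$ is irrational, then \emph{every} convex polygon around the apex of $C_\Theta$ has uncountably many regular orbits that are unbounded in both time directions. If $\Theta/\pi$ is rational, then some polygon has only bounded orbits (Theorem~\ref{th:cone}).
\item For \emph{almost every} convex polygon in $\Hh^2$ or $\Ss^2$, the phase space splits into periodic islands and a closed set $\Sigma$ that reaches every point of $\partial P$. A Baire generic orbit in $\Sigma$ is regular and unstable in both directions (Theorems~\ref{th:main} and~\ref{th:curved}).
\item Given \emph{any} convex polygon in the plane, transfer its vertices by the exponential map to the surface of curvature $\kappa$. Then the conclusion of~(2) holds for all but countably many $\kappa$ for which the new polygon is convex (Theorem~\ref{th:curved}).
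\end{enumerate}
For instance, the triangle and the square, all of whose regular orbits in the plane are periodic, lose their stability under arbitrarily small curvature of either sign. We do not settle the question for typical polygons in the Euclidean plane itself. The obstruction is explained in Section~\ref{conclu}.

Our starting point is the first return argument by which Keane proved the minimality of interval exchanges without connections~\cite{Ke}. In two dimensions the first return map can have infinitely many pieces, and we replace the count of the pieces by a bound on their total perimeter. Returns of the discontinuity lines of a piecewise isometry were studied numerically in~\cite{Ly}. A planar system with irrational rotation and a shear along a line, similar to our billiards on cones, was investigated by Goetz and Quas~\cite{GQ}.

Section~\ref{segment} shows the mechanism on a line. Section~\ref{general} contains the recurrence theorem, and Section~\ref{noconn} applies it to polygons without connections. Cones are treated in Section~\ref{cones}, and nonzero curvature in Section~\ref{curved}. The elementary geometry of cones is collected in the Appendix.

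\section{One-dimensional billiards}
\label{segment}

Consider the line containing a side of $P$, with a coordinate $t$ in which the side is $[-\ell/2,\ell/2]$. The outer billiard is ambiguous on one of the two rays extending the side. Its two one-sided limits are the reflections in the endpoints,
\[
t\mapsto \ell-t \qquad\text{and}\qquad t\mapsto-\ell-t .
\]
If we always choose the farther endpoint, then $|t|$ grows by $\ell$ at each step. This is the conservative case of the billiard about a segment in~\cite{DGG}. If we always choose the nearer endpoint, then $|t|$ decreases until the point falls on the side.

Such a sequence is not an orbit of $T$. Suppose, however, that a true orbit accumulates on one of its points from both sides of the line. Then the limit set of that orbit contains the two neighbouring points of the sequence. We will show that, in the absence of connections, a bounded orbit accumulating on a typical point of the two rays must do so from both sides. Its limit set then contains the whole sequence. On a noncompact surface this is absurd. On the sphere it forces the orbit to approach both boundary curves.

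\section{General results}
\label{general}

Let $M$ be $\Hh^2$, $\Ss^2$ or a cone $C_\Theta$, and let $P\subset M$ be a compact convex $k$-gon. On a cone we assume that the apex is interior to $P$, and on the sphere that $P$ lies in an open hemisphere. Set $X=M\setminus P$, except on the sphere, where $X=M\setminus(P\cup-P)$. We write $B_R$ for the open ball of radius $R$ about a fixed point of $P$, which on a cone is the apex.

Label the vertices $w_i$ counterclockwise. Let $e_i=[w_i,w_{i+1}]$ have length $\ell_i$, and let $L_i$ be the geodesic containing it. Let $S_i$ be the open ray extending $e_i$ beyond $w_i$, and $S_i'$ the one extending it beyond $w_{i+1}$. On the sphere, both rays stop when they reach $-P$. Put $S=\bigcup S_i$ and $S'=\bigcup S_i'$.

The set $X\setminus S$ is the disjoint union of open sectors $A_i$ (lunes, on the sphere), where $A_i$ has apex $w_i$ and sides on $L_{i-1}$ and $L_i$. On $A_i$, the map $T$ is the half-turn $\sigma_i$ about $w_i$. The opposite sectors $\sigma_iA_i$ partition $X\setminus S'$. Hence
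\[
T\colon X\setminus S\to X\setminus S'
\]
is a bijective, orientation preserving local isometry. Reversing the orientation of $M$ exchanges $T$ with $T^{-1}$ and $S$ with $S'$, so each statement below has a time-reversed version. A point is \emph{forward non-singular} if all its positive iterates are defined, and \emph{backward non-singular} if all its negative iterates are. Almost every point is both.

Near a point of $L_i$ we use coordinates $(t,h)$. Here $h$ is the signed distance to $L_i$, positive on the side away from $P$, and $t$ is the arclength coordinate of the foot of the perpendicular. We normalize $t$ so that $w_i=(-\ell_i/2,0)$ and $w_{i+1}=(\ell_i/2,0)$. Near a point of $S_i$,
\begin{equation}
\label{eq:local}
T(t,h)=\begin{cases}(\ell_i-t,-h)&\text{if }h>0,\\ (-\ell_i-t,-h)&\text{if }h<0.\end{cases}
\end{equation}
The first formula also holds along $e_i$. On the sphere, $t$ is taken modulo $2\pi$, and the second formula also holds along $-e_i$.

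A \emph{half-disc} is an open half of a small embedded metric disc, and its \emph{base} is the open diameter. To \emph{shrink} a half-disc means to replace it by a half-disc inside it whose base is part of the old base. Length means one-dimensional Hausdorff measure, and on a segment `almost every' refers to length.

We record one consequence of area preservation. Let $E_R^+$ and $E_R^-$ be the sets of points whose forward, respectively backward, orbit is defined and stays in $B_R$. The set $E_R^\pm$ has finite area and is mapped into itself by $T^{\pm1}$, so it is invariant up to a null set. Therefore
\begin{equation}
\label{eq:poincare}
E_R^+=E_R^-\quad\text{up to a set of zero area.}
\end{equation}

\begin{defn}
A \emph{connection} is a nondegenerate segment $J\subset S'$ together with an integer $n\ge0$ such that $T^n$ is defined on $J$ and $T^nJ\subset S$.
\end{defn}

\begin{lemma}
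\label{le:countable}
If a ray $I'\subset S'$ contains no connection, then all but countably many of its points are forward non-singular.
\end{lemma}

\begin{proof}
The subset of $I'$ on which $T^n$ is defined is a countable union of intervals. Each of them is mapped onto a geodesic segment. That segment does not overlap $S$, and so meets it in a countable set.
\end{proof}

\subsection{Recurrence on the singular rays}

The Poincar\'e recurrence theorem says nothing about the points of $S'$, because $S'$ has zero area. The next lemma is the main tool of the paper.

\begin{lemma}
\label{le:return}
Let $K=X$ or $K=X\cap B_R$. Let $D$ be a half-disc with base $J\subset S'$ such that $\overline D\subset K\setminus S$. Assume that
\begin{enumerate}
\item[(a)] the points of $S\cap K$ reached by forward orbits starting in $D$ form a set of finite length;
\item[(b)] almost every point of $D$ whose forward orbit stays in $K$ has a bounded forward orbit.
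\end{enumerate}
Then for almost every forward non-singular $z\in J$ whose forward orbit stays in $K$, there is $n\ge1$ with $T^nz\in D$.
\end{lemma}

Note that (a) and (b) are automatic when $K$ is bounded.

\begin{proof}
Put
\[
Z=(S\cap K)\cup\partial D\cup(\partial K\cap X),\qquad V=K\setminus(\overline D\cup S).
\]
Then $X\setminus Z$ is the disjoint union of the three open sets $V$, $D$ and $X\setminus\overline K$. For $x\in D$, let $\tau(x)\le\infty$ be the least $n\ge1$ with $T^nx\notin V$. This is well defined, because $D$ and $V$ avoid $S$.

The set $\{\tau=\infty\}$ has pairwise disjoint forward images, since $T$ is injective and $D\cap V=\emptyset$. Its intersection with each $E_{R'}^+$ thus has zero area. By~(b), $\tau$ is finite almost everywhere.

Consider the Borel set
\[
C=\{x\in D:\ \tau(x)<\infty,\ T^{\tau(x)}x\in Z\}.
\]
The map $x\mapsto T^{\tau(x)}x$ is injective on $C$. Indeed, suppose that $x$ and $x'$ have the same image and $\tau(x)<\tau(x')$. Then $x=T^{\tau(x')-\tau(x)}x'\in V$, which is impossible. On each set $C\cap\{\tau=n\}$ the map is the restriction of an injective local isometry, so it preserves length. By~(a), its image has finite length. Hence \emph{$C$ has finite length}.

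The coordinate $t$ is Lipschitz on $D$. Eilenberg's inequality~\cite[2.10.25]{Fe} gives
\[
\int\#\{x\in C:\ t(x)=s\}\,ds\le \operatorname{Lip}(t)\cdot\operatorname{length}(C)<\infty .
\]
Therefore, for almost every $z\in J$, the perpendicular to $J$ at $z$ contains an open segment $\gamma\subset D$ that ends at $z$ and misses $C$. By Fubini's theorem we may also assume that $\tau$ takes a finite value $n$ at some point of $\gamma$.

The set $T\gamma$ is connected and misses $Z$, so it lies in one of the three open sets above. If $n>1$, this set is $V$, and the same reasoning applies to $T^2\gamma$. By induction, $\tau=n$ on all of $\gamma$, and $T^n\gamma$ lies either in $D$ or in $X\setminus\overline K$.

Now let $z$ be forward non-singular, with forward orbit in $K$. Then $T^n$ is continuous at $z$. This excludes the second alternative, and gives $T^nz\in\overline D$. The point $T^nz$ is not on the base of $D$, because the range of $T$ avoids $S'$. It lies on the circular arc of $\partial D$ for only countably many $z$, because the images of $J$ are countable unions of geodesic segments. For all other $z$ we have $T^nz\in D$.
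\end{proof}

\begin{defn}
A point $y\in S'$ is \emph{typical} if it is forward non-singular, and its forward orbit either is unbounded or enters every half-disc centred at $y$ and based on $S'$. Typical points of $S$ are defined in the same way using $T^{-1}$.
\end{defn}

\begin{theorem}
\label{th:recurrence}
For every convex polygon, almost every forward non-singular point of $S'$ and almost every backward non-singular point of $S$ is typical.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{le:return} to all $K=X\cap B_R$ with integer $R$, and to all admissible half-discs, on either side of $S'$, whose bases have endpoints with rational $t$. This is a countable family. If $y\in S'\setminus S$, then every half-disc centred at $y$ and based on $S'$ contains a member of the family with $y$ in its base. The statement for $S$ follows by reversing time.
\end{proof}

\subsection{Limit sets}

\begin{lemma}
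\label{le:twosides}
Let $\Omega\subset\overline X$ be the limit set of a bounded infinite half-orbit, and let $y\in\Omega$ be a typical point of a ray $S_i$ or $S_i'$. Then the half-orbit accumulates at $y$ from both open sides of that ray.
\end{lemma}

\begin{proof}
By continuity, $T^{\pm1}x\in\Omega$ whenever $x\in\Omega$ and $T^{\pm1}x$ is defined. Suppose that $y\in S_i'$. Its forward orbit lies in $\Omega$, and so is bounded. Since $y$ is typical, every half-disc centred at $y$ and based on the ray meets $\Omega$. Being open, such a half-disc is visited infinitely often by the given half-orbit. For $y\in S_i$, use the backward orbit of $y$.
\end{proof}

On a noncompact surface, a \emph{tail} of a ray is an unbounded subray. We identify tails with intervals of the coordinate $t$.

\begin{defn}
\label{de:fault}
A \emph{fault} consists of tails $I\subset S_i$ and $I'\subset S_j'$, an integer $N\ge1$ and numbers $c_-<c_+$ such that
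\begin{enumerate}
\item near each point of $I$, we have $T^N(t,h)=(c_\pm-t,-h)$ for $\pm h>0$, in the coordinates of $L_i$ and $L_j$;
\item $c_--I'\subset I$ and $c_+-I\subset I'$;
\item with countably many exceptions, the points of $I$ are backward non-singular and those of $I'$ are forward non-singular.
\end{enumerate}
\end{defn}

\begin{proposition}
\label{pr:fault}
For any fault, almost every point of $I'$ has an unbounded forward orbit, and almost every point of $I$ has an unbounded backward orbit.
\end{proposition}

\begin{proof}
Let $\delta=c_+-c_->0$. For $u\in I'$ and $m\ge0$, define
\[
b_m=(u+m\delta,0)\in I',\qquad a_m=(c_--u-m\delta,0)\in I .
\]
By Theorem~\ref{th:recurrence}, for almost every $u$ all these points are typical. Fix such a $u$, and suppose that the forward orbit of $b_0$ is bounded. Let $\Omega$ be its limit set. Then $b_0\in\Omega$, because $b_0$ is typical.

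Assume that $b_m\in\Omega$. By Lemma~\ref{le:twosides}, the orbit accumulates at $b_m$ from the side $h>0$. Small half-discs on this side are the images under $T^N$ of half-discs at $a_m$ on the side $h<0$. As $T$ is injective, $a_m\in\Omega$. By Lemma~\ref{le:twosides} again, the orbit accumulates at $a_m$ from the side $h>0$ as well. Applying $T^N$, we get $b_{m+1}\in\Omega$.

Thus $\Omega$ contains the unbounded sequence $\{b_m\}$, a contradiction. The second claim follows by reversing time.
\end{proof}

\section{Polygons without connections}
\label{noconn}

Throughout this section, $P$ has no connections.

\begin{proposition}
\label{pr:rays}
Almost every point of $S'$ has an unstable forward orbit.
\end{proposition}

\begin{proof}
If $M$ is noncompact, then $I=S_i$, $I'=S_i'$, $N=1$ and $c_\pm=\pm\ell_i$ form a fault, by~\eqref{eq:local} and Lemma~\ref{le:countable}. So Proposition~\ref{pr:fault} applies.

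On the sphere, write $\ell=\ell_i$. The set $S_i\cup S_i'$ is given by $\ell/2<|t|<\pi-\ell/2$. For almost every $z=(u,0)\in S_i'$, all the points of this set with $|t|\in u+\ell\Zz$ are typical. Fix such a $z$. Its $\omega$-limit set $\Omega$ contains $z$.

If $\Omega$ contains one of these typical points $(t,0)$, then Lemma~\ref{le:twosides} and~\eqref{eq:local} show that it contains both points $(\pm\ell-t,0)$. Here we take one-sided images if the point is on $S_i$, and one-sided preimages if it is on $S_i'$. Starting from $z$, we can therefore lower $|t|$ by $\ell$ repeatedly until we land on $e_i$. We can also raise $|t|$ by $\ell$ until we land on $-e_i$. Since these sides have length $\ell$, neither can be skipped. Hence $\Omega$ meets both.
\end{proof}

Let $\II$ be the set of points having a neighbourhood on which all $T^n$, $n\in\Zz$, are defined, and whose iterates have bounded union. It is open and invariant, and $T$ permutes its components. By Poincar\'e recurrence, each component is mapped onto itself by some iterate, so its points share a periodic itinerary. We call the components \emph{periodic islands}. Put
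\[
\Sigma=X\setminus\II .
\]
The points whose orbits are not regular form the sets $T^{-n}S$ and $T^nS'$, $n\ge0$. These are countable unions of open geodesic segments, which we call \emph{singular segments}. They lie in $\Sigma$.

We describe instability by countably many open \emph{targets}. If $M$ is noncompact, the targets are the sets $X\setminus\overline{B_m}$. On the sphere, they are the $1/m$-neighbourhoods in $X$ of $P$ and of $-P$. An infinite half-orbit is unstable if and only if it meets every target, and in that case it meets each of them infinitely often.

\begin{lemma}
\label{le:halfdisc}
Let $D\subset X$ be a half-disc based on a singular segment or on $\partial X$. Then
\begin{enumerate}
\item $D\cap\Sigma\neq\emptyset$;
\item for every target $O$, we can shrink $D$ so that $T^nD\subset O$ for some $n>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that, after shrinking, some iterate maps $D$ onto a half-disc based on $S'$. It is enough to consider bases on $S_i$, $e_i$ and, on the sphere, $-e_i$. By~\eqref{eq:local}, a short base on $S_i$ is sent to $S_i'$ or $\pm e_i$. A short base on $\pm e_i$ is sent to $S_i'$ or $\mp e_i$. A passage from $e_i$ to $-e_i$ and back increases $t$ by $2\pi-2\ell_i>0$, so it can be repeated only finitely many times.

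We may thus assume that $D$ is based on $S'$. Part~(2) follows from Proposition~\ref{pr:rays}, since every positive iterate is continuous at a forward non-singular point.

To prove~(1), suppose that $D\subset\II$. Every $T^n$ is then a local isometry on the convex set $D$, and does not increase its diameter. Hence the iterates of $D$ have bounded union, and the forward non-singular points of the base have bounded forward orbits. By Lemma~\ref{le:countable} and Theorem~\ref{th:recurrence}, one of these orbits enters $D$. But that orbit lies in $\Sigma$, a contradiction.
\end{proof}

\begin{theorem}
\label{th:main}
Suppose that $P$ has no connections. Then $\partial X\subset\overline\Sigma$, and $\Sigma$ has no isolated points. The points whose orbits are regular and unstable in both directions form a residual subset of $\Sigma$. In particular, uncountably many such orbits pass through every neighbourhood of every point of $\partial P$.
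\end{theorem}

\begin{proof}
The inclusion $\partial X\subset\overline\Sigma$ follows from Lemma~\ref{le:halfdisc}(1). The set $\Sigma$ is closed in $X$, so it is a Baire space. By the same lemma, every short compact piece of a singular segment is nowhere dense in $\Sigma$. Hence the points with regular orbits are residual in $\Sigma$.

Fix a target $O$, and let $G$ be the open set of points $z$ such that $T^nz$ is defined and lies in $O$ for some $n>0$. Let $U\subset X$ be a small disc meeting $\Sigma$. We claim that $U\cap\Sigma$ is infinite and meets $G$.

If $U$ meets a singular segment, then $U\cap\Sigma$ contains a piece of it, and $U$ contains a half-disc based on it. By Lemma~\ref{le:halfdisc}, this half-disc can be shrunk into $G$, and the shrunken half-disc still meets $\Sigma$.

Otherwise, all iterates are defined on $U$ and have uniformly bounded diameter. Since $U\not\subset\II$, the surface is noncompact and every point of $U$ has an unbounded full orbit. So $U\subset\Sigma$. By~\eqref{eq:poincare}, almost every point of $U$ has an unbounded forward orbit, and thus lies in $G$. This proves the claim.

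It follows that $\Sigma$ has no isolated points, and that $G\cap\Sigma$ is open and dense in $\Sigma$. We conclude by intersecting over all targets and both time directions.
\end{proof}

\section{Billiards on cones}
\label{cones}

In this section $M=C_\Theta$, and connections are allowed. We lift $T$ to the universal cover of $X$, where sides and vertices are indexed by $\Zz$. Let $\theta_i$ be the angle of the outer normal to $e_i$, so that $\theta_{i+k}=\theta_i+\Theta$. By Lemma~\ref{le:support}, two supporting lines pass through each lifted point $z$. Their normal angles $\theta^-(z)<\theta^+(z)$ satisfy
\[
S_j=\{\theta^+=\theta_j\},\qquad S_i'=\{\theta^-=\theta_i\},\qquad \theta^-(Tz)=\theta^+(z).
\]

\begin{lemma}
\label{le:parallel}
If a connection with $n$ steps leads from the lifted ray $S_i'$ to the lifted ray $S_j$, then $j>i$, $n\le j-i$ and $\theta_j-\theta_i\in\pi\Zz$.
\end{lemma}

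\begin{proof}
The angles $\theta^\pm$ increase strictly along orbits, so $j>i$. For the same reason, the indices of the vertices used are nondecreasing and lie in $\{i+1,\dots,j\}$. No vertex is used twice in succession, since opposite sectors are disjoint. Hence $n\le j-i$. When the cover is developed onto the plane, each step is a point reflection, which maps every line to a parallel line. This gives the last claim.
\end{proof}

\begin{corollary}
Theorem~\ref{th:main} applies whenever $\theta_j-\theta_i\notin\pi\Zz$ for all integers $i\ne j$. If $\Theta/\pi$ is irrational, this is the case for almost every polygon on $C_\Theta$, and for every regular one. \qed
\end{corollary}

For the remaining polygons, a connection may run along a whole tail. We show that the shears along the connected rays then add up. Define a directed graph on the $k$ sides of $P$ by drawing an arrow $i\to j$ if some $T^n$, $n\ge 0$, maps a tail of $S_i'$ onto a tail of $S_j$.

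\begin{lemma}
\label{le:path}
Let $\Theta/\pi$ be irrational. Then the graph has no cycles. Every maximal path $i_1\to\dots\to i_m$, $m\ge1$, gives a fault with $I\subset S_{i_1}$ and $I'=c_+-I\subset S_{i_m}'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:parallel}, a cycle would give $q\Theta\in\pi\Zz$ for an integer $q>0$. So there are no cycles. For the same reason, given $i$, each residue class modulo $k$ contains at most one $j$ with $\theta_j-\theta_i\in\pi\Zz$. Hence there is $n_0$ such that every connection has at most $n_0$ steps.

A geodesic half-line in $X$ either has a tail contained in $S$, or has a tail disjoint from $S$. In the second case, $T$ maps this tail onto another half-line. Apply this observation $n_0+1$ times, starting with $S_i'$. Either an arrow leaves $i$, or some tail of $S_i'$ avoids $S$ at the times $0,\dots,n_0$, and thus contains no connection. Since no arrow leaves $i_m$, Lemma~\ref{le:countable} applies to a tail of $S_{i_m}'$. Since no arrow enters $i_1$, its time-reversed version applies to a tail of $S_{i_1}$. This gives condition~(3) of Definition~\ref{de:fault}.

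Along an arrow, $T^n$ is an orientation preserving local isometry that sends the end $t\to+\infty$ to the end $t\to-\infty$. So it has the form $(t,h)\mapsto(d-t,-h)$, with the same constant $d$ on both sides of the ray. By~\eqref{eq:local}, each passage at a ray $S_{i_r}$ also changes the sign of $h$. Therefore a point starting close to a distant point of $S_{i_1}$ arrives at each of $S_{i_1},\dots,S_{i_m}$ with the same sign of $h$. Composing these maps, we find $N$ and $c$ such that
\[
T^N(t,h)=\bigl(c\pm(\ell_{i_1}+\dots+\ell_{i_m})-t,\,-h\bigr)\qquad\text{for }\pm h>0 .
\]
This is condition~(1), with $c_-<c_+$. Choose $I$ far enough out and put $I'=c_+-I$. Then $c_--I'=I-(c_+-c_-)\subset I$, so condition~(2) holds.
\end{proof}

\begin{theorem}
\label{th:cone}
If $\Theta/\pi$ is irrational, then the outer billiard about every convex polygon on $C_\Theta$ has uncountably many regular orbits that are unbounded in both directions. If $\Theta/\pi$ is rational, then there is a convex polygon on $C_\Theta$ all of whose orbits are bounded.
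\end{theorem}

\begin{proof}
Let $\Theta/\pi$ be irrational. If the points with unbounded forward orbit have positive area, then the claim follows from~\eqref{eq:poincare}. So assume that almost every forward orbit is bounded.

Fix a fault as in Lemma~\ref{le:path} for each maximal path. Let $\HH$ be the family of half-discs that some $T^n$, $n\in\Zz$, maps onto a half-disc based on the tail $I'$ of one of these faults. This family has two properties.

\smallskip
(i) \emph{Given $m$, any $D\in\HH$ can be shrunk so that, for some $p,q>m$, the maps $T^p$ and $T^{-q}$ are defined on $D$ and send it outside $B_m$.}

We may assume that $D$ is based on $I'$. Shrinking it around a point given by Proposition~\ref{pr:fault} yields an arbitrarily large $p$. Since $c_\pm-I'\subset I$, after further shrinking $T^{-N}D$ is based on $I$. The same proposition yields an arbitrarily large $q$.

\smallskip
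(ii) \emph{Any $D\in\HH$ contains the disjoint closures of two members of $\HH$.}

We may assume that $D$ is based on $I'$ and that $\overline D\subset X\setminus S$. Suppose first that the forward orbits starting in $D$ hit $S$ at arbitrarily distant points. Every side lies on a maximal path. So small half-discs based on $S$ near a sufficiently distant hit are carried along such a path to its tail $I'$, and belong to $\HH$. We pull two of them back to $D$.

Otherwise, hypotheses (a) and (b) of Lemma~\ref{le:return} hold with $K=X$. So $T^nz\in D$ for some point $z$ of the base and some $n\ge1$. We take the images under $T^n$ of two small half-discs based on $I'$ near $z$. This proves~(ii).

\smallskip
Alternating (i) and (ii), with $m=1,2,\dots$, we obtain a binary tree of half-discs in which each member contains the closures of its two successors. Every infinite branch has nonempty intersection, and different branches give disjoint intersections. By~(i), the points of these intersections have regular orbits that are unbounded in both directions. Since each orbit is countable, there are uncountably many such orbits.

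Now let $\Theta=\pi a/b$ with positive integers $a,b$. The regular $4a$-gon centred at the apex has exterior angles $2\pi/(8b)$. Its lifted billiard map is therefore the same as the lift of the map of the planar regular $8b$-gon. All orbits about a regular polygon in the plane are bounded~\cite{ViSh,Ko,GuSi}, and the covering maps preserve the distance to the centre. This completes the proof.
\end{proof}

\section{Spherical and hyperbolic billiards}
\label{curved}

For $\kappa\ne0$, let $M_\kappa$ be the simply connected surface of curvature $\kappa$. We realize it in the quadric $\langle x,x\rangle=1$ of the bilinear form
\[
\langle x,y\rangle=x_0y_0+\kappa(x_1y_1+x_2y_2).
\]
Geodesics are sections by planes through the origin. The half-turn about $w$ is the linear map $x\mapsto2\langle x,w\rangle w-x$. The exponential map at $(1,0,0)$ sends $v\in\Rr^2$ to
\[
w(\kappa,v)=\left(\cos(\sqrt\kappa\,|v|),\ \frac{\sin(\sqrt\kappa\,|v|)}{\sqrt\kappa\,|v|}\,v\right),
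\]
which is real analytic in $(\kappa,v)\in\Rr\times\Rr^2$.

Let $k\ge3$ and $\mathbf v=(v_1,\dots,v_k)$. Put $w_i=w(\kappa,v_i)$, and let $\sigma_i$ be the corresponding half-turns. When the $w_i$ are the consecutive vertices of a convex polygon, we denote it by $P_\kappa(\mathbf v)$. If $\mathbf v$ is a convex polygon in the plane, this is the case for all small $|\kappa|$.

Call a sequence $\alpha=(i;\,i_1,\dots,i_n;\,j)$ of indices modulo $k$ \emph{admissible} if $n\ge1$, $i_1\notin\{i,i+1\}$, and $i_{r+1}\ne i_r$ for all $r$. With $W=\sigma_{i_n}\cdots\sigma_{i_1}$, define
\[
F_\alpha(\kappa,\mathbf v)=\det(Ww_i,w_j,w_{j+1})^2+\det(Ww_{i+1},w_j,w_{j+1})^2 .
\]
This function is real analytic on all of $\Rr\times\Rr^{2k}$, regardless of convexity.

\begin{lemma}
\label{le:word}
If $P_\kappa(\mathbf v)$ has a connection, then $F_\alpha(\kappa,\mathbf v)=0$ for some admissible $\alpha$.
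\end{lemma}

\begin{proof}
Let the connection lead from $S_i'$ to $S_j$ through the sectors $A_{i_1},\dots,A_{i_n}$. The lines $L_i$ are distinct and $S_i\cap S_i'=\emptyset$, so $n\ge1$. The open sectors $A_i$ and $A_{i+1}$ miss $L_i$, so $i_1\notin\{i,i+1\}$. Each sector is disjoint from its image, so $i_{r+1}\neq i_r$. Finally, $W$ maps a segment of $L_i$ into $L_j$. Hence $WL_i=L_j$, and both determinants vanish.
\end{proof}

The next lemma is an instance of Klein's ping-pong argument.

\begin{lemma}
\label{le:pingpong}
Suppose that the $v_i$ are nonzero and have distinct directions. If $s$ is large enough, then $F_\alpha(-s^2,\mathbf v)\ne0$ for every admissible $\alpha$.
\end{lemma}

\begin{proof}
In the Klein disc model of $M_{-s^2}$ we have $w_m=\rho_mu_m$, where $u_m=v_m/|v_m|$ and $\rho_m=\tanh(s|v_m|)$. Let $H_m$ be the open half-plane $\{x\cdot u_m>\rho_m\}$. Its boundary passes through $w_m$, so $\sigma_m$ maps the complement of $\overline{H_m}$ onto $H_m$.

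As $s\to\infty$, the set $H_m$ shrinks to the boundary point $u_m$, and $L_i$ tends to the chord $[u_i,u_{i+1}]$. So for large $s$ the sets $\overline{H_m}$ are pairwise disjoint, and $L_i$ misses $\overline{H_m}$ whenever $m\notin\{i,i+1\}$. By admissibility, $\sigma_{i_1}L_i\subset H_{i_1}$, and inductively $WL_i\subset H_{i_n}$. On the other hand, $L_j$ contains $w_j$, which belongs to none of the open sets $H_m$. Thus $WL_i\ne L_j$, which means that $F_\alpha\neq0$.
\end{proof}

\begin{theorem}
\label{th:curved}
Let $k\ge3$. The conclusions of Proposition~\ref{pr:rays} and Theorem~\ref{th:main} hold in each of the following cases.
\begin{enumerate}
\item $P=P_\kappa(\mathbf v)$, where $\mathbf v$ is any convex $k$-gon in the plane with the origin in its interior, and $\kappa$ lies outside a countable set depending on $\mathbf v$.
\item $P$ is a convex $k$-gon in $\Hh^2$ or $\Ss^2$ outside a countable union of proper analytic subsets of the space of $k$-gons. The exceptional set is meagre and has measure zero.
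\item $P$ is a regular $k$-gon in $\Hh^2$ or $\Ss^2$ whose radius lies outside a countable set.
\end{enumerate}
\end{theorem}

\begin{proof}
There are countably many admissible sequences. By Lemma~\ref{le:word}, it suffices to avoid the zeros of the functions $F_\alpha$.

For $\mathbf v$ as in~(1), the analytic function $\kappa\mapsto F_\alpha(\kappa,\mathbf v)$ is not identically zero, by Lemma~\ref{le:pingpong}. So its zeros are countable, and (1) follows.

For $s>0$, the linear map $\operatorname{diag}(1,s,s)$ carries the points and half-turns of $(s^2\kappa,\mathbf v)$ to those of $(\kappa,s\mathbf v)$. Therefore $F_\alpha(s^2\kappa,\mathbf v)=0$ if and only if $F_\alpha(\kappa,s\mathbf v)=0$. Consequently, for $\kappa=\pm1$ and $\mathbf v$ as in~(1), the function $s\mapsto F_\alpha(\kappa,s\mathbf v)$ has countably many positive zeros. Taking $\mathbf v$ regular gives~(3). It also follows that $F_\alpha(\pm1,\cdot)$ is not identically zero on $\Rr^{2k}$, which gives~(2).
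\end{proof}

\section{Concluding remarks}
\label{conclu}

The results of Section~\ref{general} hold in the Euclidean plane, which is the cone $C_{2\pi}$. However, every planar polygon has connections. Indeed, it has a periodic orbit by Culter's theorem~\cite{TaCu}. The linear part of the return map is $\pm1$, so the island around this orbit is a polygon with sides on singular segments or on $\partial P$. By Lemma~\ref{le:halfdisc}(1), this cannot happen without connections. Moreover, in the plane a ray can be connected to the opposite ray of the same side after arbitrarily many steps, as far as Lemma~\ref{le:parallel} is concerned. Our argument gives no control over such connections. This is why it does not reach the planar case.

Our results do not assert that $\Sigma$ is topologically transitive. The exceptional sets of other piecewise isometries appear to contain invariant curves~\cite{AGPR}, and the same may happen here. We also do not know the area of $\Sigma$. Ashwin's numerical study of the sawtooth map~\cite{As} suggests the following.

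\begin{conjecture}
For almost every convex polygon on $\Ss^2$, and for almost every pair consisting of a cone and a convex polygon on it, the unstable orbits fill a set of positive area.
\end{conjecture}

\appendix
\section{}

The universal cover of the punctured cone has polar coordinates $r>0$ and $\varphi\in\Rr$. It is developed onto the plane by the map $(r,\varphi)\mapsto(r\cos\varphi,r\sin\varphi)$. A convex polygon around the apex lifts to a chain of vertices $w_i=(r_i,\varphi_i)$, with $\varphi_i$ increasing and $\varphi_{i+k}=\varphi_i+\Theta$. The outer normal angles satisfy $0<\theta_i-\theta_{i-1}<\pi$. The support function is
\[
p(\theta)=r_i\cos(\theta-\varphi_i)\qquad\text{for }\theta\in[\theta_{i-1},\theta_i],
\]
and $|\theta-\varphi_i|<\pi/2$ on this interval. The supporting line with normal angle $\theta$ is given by $r\cos(\theta-\varphi)=p(\theta)$ and $|\theta-\varphi|<\pi/2$.

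\begin{lemma}
\label{le:support}
Exactly two supporting lines pass through each lifted point $z=(r,\varphi)$ of $X$. If $\theta^-(z)<\theta^+(z)$ are their normal angles, then the first touches the polygon at polar angles less than $\varphi$, and the second at polar angles greater than $\varphi$.
\end{lemma}

\begin{proof}
Put $x=\tan(\theta-\varphi)$ and $g(x)=p(\theta)/\cos(\theta-\varphi)$. We must solve $g(x)=r$. The function $g$ is continuous and tends to $+\infty$ as $x\to\pm\infty$. For $\theta\in[\theta_{i-1},\theta_i]$,
\[
g(x)=r_i\cos(\varphi_i-\varphi)+x\,r_i\sin(\varphi_i-\varphi),
\]
with $|\varphi_i-\varphi|<\pi$. So $g$ decreases strictly while $\varphi_i<\varphi$, and increases strictly once $\varphi_i>\varphi$. Its minimum is the distance from the apex to $\partial P$ in the direction $\varphi$, which is less than $r$. Hence there is exactly one solution on each side of the minimum.
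\end{proof}

The sectors of Section~\ref{general} are thus $A_i=\{\theta_{i-1}<\theta^+<\theta_i\}$ and $\sigma_iA_i=\{\theta_{i-1}<\theta^-<\theta_i\}$. The resulting map commutes with $\varphi\mapsto\varphi+\Theta$, and descends to the outer billiard on the cone.

\end{document}
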